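\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\cd}{\ensuremath{\mathbf{CD}}}
\newcommand{\go}{\ensuremath{\mathbf{G}}}
\newcommand{\lc}{\ensuremath{\mathbf{LC}}}
\newcommand{\bL}{\ensuremath{\mathbf{L}}}
\newcommand{\bJ}{\ensuremath{\mathbf{J}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathit{bd}}

\begin{document}

\title{Interpolation and definability in the intermediate logics of constant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exactly three intermediate predicate logics containing the constant domain
scheme have the interpolation property. First-order G\"odel logic is not one of
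them, contrary to an earlier claim. We also prove that an extension of the logic
of constant domains by propositional schemes has the Beth property if and only
if it is of finite depth.
\end{abstract}

\section{Introduction}

Our main result is a complete list of the intermediate predicate logics that
have the interpolation property and contain the scheme
\[
(D)\qquad \forall x(A\vee B)\to(A\vee\forall xB)\qquad(x\mbox{ not free in }A).
\]
There are three: classical logic, three-valued G\"odel logic, and the constant
domain logic of the Kripke frame consisting of a root and two maximal points
(Theorem~\ref{main}). We assume neither Kripke completeness nor any particular
form of axiomatization.

The logic \cd\ results from adding $(D)$ to intuitionistic predicate logic.
Mints, Olkhovikov and Urquhart \cite{MOU} proved that it lacks interpolation,
and Olkhovikov and Badia \cite{OB} showed that the same counterexample works in
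bi-intuitionistic logic. In the propositional case, Maksimova \cite{Maksimova}
had proved that exactly seven intermediate logics interpolate. Three of the
seven are finitely valued, and their constant domain versions are known to
interpolate: see Ono \cite{Ono}, and Baaz and Lolic \cite{BL}, who reduce the
problem for finitely valued logics to the propositional one. The new part of
Theorem~\ref{main} is that there are no further examples.

The best known of the remaining cases is first-order G\"odel logic \go, which is
\cd\ with the linearity scheme $(A\to B)\vee(B\to A)$. Its interpolation problem
appears in the list of Aguilera and Baaz \cite{AB}. Baaz, Gehrke and van Gool
\cite{BGG} found that the implication of \cite{MOU} does have an interpolant in
\go. Khatami, Pourmahdian and Tavana \cite{KPT} later claimed that \go\
interpolates. Theorem~\ref{godel} refutes this claim. (The proof in \cite{KPT}
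infers that $\exists xA$ has value less than $1$ from the fact that all
instances of $A$ do; this can fail when a supremum is not attained.)

The authors of \cite{MOU} also raised the question whether \cd\ has the Beth
property. Olkhovikov \cite{Olkhovikov} proposed a counterexample in which a
finite theory implicitly defines a propositional letter. No counterexample can
have that form: by an argument going back to Kreisel \cite{Kreisel}, if
$\Sigma(s)$ implicitly defines a propositional letter $s$, then $\Sigma(s)$
implies $s\leftrightarrow\Sigma(\top)$. We give a counterexample with a
one-place predicate, which works for every logic between \cd\ and \go. We then
show that the extension of \cd\ by a propositional logic \bJ\ has the Beth
property exactly when \bJ\ has finite depth (Theorem~\ref{bethmain}). The
positive half is a first-order counterpart of the theorem of Bezhanishvili,
Moraschini and Raftery \cite{BMR} that epimorphisms are surjective in varieties
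of Heyting algebras of finite depth.

Our counterexamples use an auxiliary predicate to record, at later states, the
extension that a shared predicate had at the initial state. Reference back to
the initial state is also behind the examples of Fine \cite{Fine} in modal logic
and of \cite{MOU}. What is new in the linear case is to use the record to name a
supremum of truth values that the shared language cannot name.

Section~\ref{smodel} fixes the semantics. Section~\ref{scounter} presents an
implication together with the models that separate its two sides.
Section~\ref{srefuting} derives the negative results on interpolation, and
Section~\ref{sclass} completes the classification. Sections~\ref{sbeth}
and~\ref{sdepth} treat definability.

\section{Model theory}\label{smodel}

Formulas are built with $\wedge,\vee,\to,\bot,\forall,\exists$ from countably
many predicate letters of each arity $k\geq0$. As in \cite{MOU}, there is no
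equality and there are no function symbols. We write $A[\vec x]$ to display free
variables and $A(P,Q)$ to display predicate letters. A {\em $D$-sentence} is a
sentence with parameters from the set $D$.

A {\em logic} is a set of formulas that contains intuitionistic predicate logic
and is closed under modus ponens, generalization, and substitution for predicate
letters. It is {\em intermediate} if its members are classically valid. We write
$\pi(\bL)$ for the propositional part of \bL, and $\cd+\bJ$ for the least logic
containing \cd\ and the propositional logic \bJ. Thus $\go=\cd+\lc$, where \lc\
is the propositional logic of the finite chains.

An {\em interpolant} for $A\to B$ in \bL\ is a formula $\Theta$, whose predicate
letters and free variables are common to $A$ and $B$, such that $A\to\Theta$ and
$\Theta\to B$ are in \bL. The logic {\em has interpolation} if every implication
in it has an interpolant. Our negative arguments use this only for sentences, so
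restricting the definition to sentences does not change the classification.
Craig's and Beth's theorems for classical logic are always used in their
equality-free forms.

A {\em frame} is a quasi-ordered set $W$ of states with a base point $\bw$ below
all states. A {\em model} adds a non-empty domain $D$ and, for each atomic
$D$-sentence, an upward closed set of states forcing it. The clauses for
$\wedge,\vee,\bot,\forall,\exists$ are the classical ones at each state, and
$v\Vdash A\to B$ if every $v'\geq v$ that forces $A$ forces $B$. The {\em truth
set} of $A$ is the set of states forcing it, and $A$ {\em holds} if
$\bw\Vdash A$. A formula is {\em valid on} a frame if its universal closure
holds in every model on that frame.

A {\em \bJ-model} is a model in which all instances of theorems of \bJ\ by
$D$-sentences hold. The strong completeness theorem for \cd\
\cite{Gornemann,GSS} says that a sentence is derivable from a set of sentences
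exactly when it holds in all models of that set. Hence a sentence is in
$\cd+\bJ$ if and only if it holds in all \bJ-models. Here it is enough to
interpret the letters in the sentence, since the others can be read as $\bot$.

A model on a finite frame can be viewed as a classical structure, with a
relation $P_v$ for each letter $P$ and state $v$. Writing out the forcing
clauses gives a classical formula $A_v$ in these relations that expresses
$v\Vdash A$. We denote by $F_n$ the frame consisting of a base point and $n$
pairwise incomparable states strictly above it, and by $F_n^+$ the result of
adding a new greatest state to $F_n$.

A {\em real-valued model} has a non-empty domain $D$ and gives each atomic
$D$-sentence a value $|A|\in[0,1]$. We put $|\bot|=0$, interpret
$\wedge,\vee,\forall,\exists$ by $\min,\max,\inf,\sup$, and put $|A\to B|=1$ if
$|A|\leq|B|$, and $|A\to B|=|B|$ otherwise. For sentences $A$ and $B$, the
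implication $A\to B$ is in \go\ if and only if $|B|=1$ in every real-valued
model with $|A|=1$ \cite{Takano,BPZ}. A real-valued model with finitely many
values amounts to a model on a finite chain: the states are the non-zero values
in reverse order, and $c\Vdash A$ means $|A|\geq c$.

\begin{lemma}\label{local}
Let $\M,\N$ be real-valued models, let $c\in[0,1]$, and let $Z$ be a relation
between their domains that relates each individual of either model to some
individual of the other. Suppose that
\[
\min(|A[\vec a]|_\M,c)=\min(|A[\vec b]|_\N,c)
\]
whenever $A$ is atomic and $\vec a,\vec b$ are related componentwise by $Z$.
Then the same is true for all formulas $A$.
\end{lemma}

{\bf Proof.} We use induction on $A$. Taking the minimum with $c$ commutes with
$\min,\max,\inf$ and $\sup$. Also, $\min(|A\to B|,c)$ equals $c$ if
$\min(|A|,c)\leq\min(|B|,c)$, and equals $\min(|B|,c)$ otherwise. \qed

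\begin{lemma}\label{transfer}
Let $V$ be the set of values of $D$-sentences in a real-valued model $\M$. Let
$h\colon[0,1]\to[0,1]$ be non-decreasing, with $h(0)=0$ and $h(1)=1$, injective
on $V$, and continuous at each point of $V$. Let $h\M$ result from applying $h$
to the atomic values. Then $|A|_{h\M}=h(|A|_\M)$ for every $D$-sentence $A$. In
particular, the same $D$-sentences have value $1$ in $\M$ and $h\M$.
\end{lemma}

{\bf Proof.} Again we use induction. Since $h$ is strictly increasing on $V$, it
commutes with the connectives. An infimum or supremum that evaluates a
quantifier lies in $V$, so $h$ preserves it by continuity. \qed

\medskip

Finally we need a familiar relativized negative translation. For each formula
$B[\vec x]$ take a classical relation symbol $[B]$. Given a model $\M$, let
$\M^\flat$ be the classical structure on its domain in which $[B]$ denotes
$\{\vec a\mid\bw\Vdash B[\vec a]\}$. Let $T$ be a sentence, and let $\chi$ be a
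classical formula in these symbols, written with $\wedge,\neg,\forall$. We
obtain $\chi^T$ by replacing each atom $[B]\vec y$ with $B[\vec y]\vee T$, and
reading $\neg\psi$ as $\psi\to T$.

\begin{lemma}\label{negative}
Every state forcing $T$ forces $\chi^T[\vec a]$. Suppose further that $T$ does
not hold in $\M$, and that all states not forcing $T$ force the same
$D$-sentences. Then $\chi^T[\vec a]$ holds in $\M$ if and only if
$\M^\flat\models\chi[\vec a]$.
\end{lemma}

{\bf Proof.} Both claims follow by induction on $\chi$. For negation in the
second claim, if $\bw\Vdash\psi^T$, then $\bw\not\Vdash\psi^T\to T$. If
$\bw\not\Vdash\psi^T$, then only states forcing $T$ can force $\psi^T$, so
$\bw\Vdash\psi^T\to T$. \qed

\section{The Counterexample}\label{scounter}

Let $P,R$ be one-place letters and $S,T$ propositional letters. Define
\begin{align*}
\Gamma(P,R,T)&=\forall x(\neg Rx\vee(Px\to T))\wedge(T\to\exists x(Rx\wedge Px)),\\
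\Delta(P,S,T)&=\forall x(Px\vee(Px\to S))\to(T\vee(T\to S)).
\end{align*}

\begin{lemma}\label{implication}
The implication $\Gamma\to\Delta$ is a theorem of \cd.
\end{lemma}

{\bf Proof.} Assume $\Gamma$ and $\forall x(Px\vee(Px\to S))$, and fix $x$. If
$\neg Rx$ or $Px\to S$, then $Rx\wedge Px\to S$. In the remaining case we have
both $Px\to T$ and $Px$, hence $T$. This proves
$\forall x(T\vee(Rx\wedge Px\to S))$, and $(D)$ gives
$T\vee\forall x(Rx\wedge Px\to S)$. The second disjunct, together with
$T\to\exists x(Rx\wedge Px)$, yields $T\to S$. \qed

\medskip

We separate $\Gamma$ from $\Delta$ twice, first on branching frames and then
with real values.

\begin{lemma}\label{forks}
If a logic \bL\ is valid on all the frames $F_n$, or on all the frames $F_n^+$,
then $\Gamma\to\Delta$ has no interpolant in \bL.
\end{lemma}

{\bf Proof.} Suppose that $\Theta(P,T)$ is an interpolant, and let $n\geq2$
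exceed the number of its variables. Define a model $\N$ on $F_{n+1}$ or
$F_{n+1}^+$, as the case requires, with domain $\{0,\dots,n\}$. Call the
incomparable states $w_0,\dots,w_n$. The extension of $P$ is $\{0\}$ at $\bw$,
is $\{0,i\}$ at $w_i$, and is the whole domain at the greatest state, if there
is one. The letter $T$ is forced everywhere except at $\bw$, and $S$ everywhere
except at $\bw$ and $w_0$. The extension of $R$ is $\{1,\dots,n\}$ at all
states. Let $\M$ result from deleting $w_0$.

In $\M$, the sentences $\neg R0$ and $Pi\to T$ $(i\geq1)$ hold, and each state
forcing $T$ forces some $Pi$ with $i\geq1$. So $\Gamma$ holds in $\M$. In $\N$,
the sentences $P0$ and $Pi\to S$ $(i\geq1)$ hold, while $T$ and $T\to S$ do not.
So $\Delta$ fails in $\N$. It follows that $\Theta$ holds in $\M$ and fails in
$\N$.

Let $A[\vec a]$ be an instance of a subformula of $\Theta$, and choose $i\geq1$
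not occurring in $\vec a$. Relate $d$ to $e$ if
$w_0\Vdash Pd\Leftrightarrow w_i\Vdash Pe$. At both states $P$ has a non-empty
extension with a non-empty complement, so every individual has a partner on each
side. Both states force $T$, and a greatest state does not distinguish between
individuals. By induction, related tuples satisfy the same formulas in $P,T$ at
$w_0$ and $w_i$. As $\vec a$ is related to itself, $w_0$ and $w_i$ agree on
$A[\vec a]$.

Now the base points of $\M$ and $\N$ agree on all such $A[\vec a]$, by induction
on $A$. Only the clause for implication involves other states, and we have just
seen that the requirement it places on $w_0$ repeats the one it places on some
$w_i$. Taking $A=\Theta$ gives a contradiction. \qed

\begin{definition}\label{gapmodels}
Let $0<u<t<1$, and let $f\colon D\to[0,u)\cup\{1\}$ be a function that takes the
value $1$ and whose other values have supremum $u$. The real-valued models
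$\M_u$ and $\M_t$ for the letters $P,T$ have domain $D$ and $|Pa|=f(a)$. In
$\M_u$ we put $|T|=u$, and in $\M_t$ we put $|T|=t$.
\end{definition}

It will be important that nothing is assumed about the order type of the range
of $f$.

\begin{lemma}\label{unnamed}
In $\M_t$, every $D$-sentence has its value in $[0,u)\cup\{t,1\}$.
\end{lemma}

{\bf Proof.} All values lie in the closed set $[0,u]\cup\{t,1\}$, so we need
only exclude $u$.

Fix $c$ with $0<c<u$. Call $a$ {\em low} if $f(a)<c$, and {\em high} otherwise.
For a formula $A[\vec x,\vec y]$ and a tuple $\vec a$ of low individuals, let
$A_{\vec a}$ be the function $\vec b\mapsto|A[\vec a,\vec b]|$ on tuples of high
individuals. Apply Lemma~\ref{local}, with $Z$ relating each low individual to
itself and all high individuals to one another. It shows that $A_{\vec a}$ is
either a constant less than $c$, or everywhere at least $c$. We call it {\em
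small} or {\em large} accordingly.

{\it Claim.} For a fixed $A[\vec x,\vec y]$, only finitely many large functions
occur among the $A_{\vec a}$.

We use induction on $A$, for all divisions of the variables at once. If $A$ is
$Px_i$, then $A_{\vec a}$ is small. For the other atoms and for $\bot$, it does
not depend on $\vec a$. Let $A=B\circ C$, where $\circ$ is a binary connective.
A large $A_{\vec a}$ is either determined by two large functions
$B_{\vec a},C_{\vec a}$, or equal to a large $B_{\vec a}$ or $C_{\vec a}$, or
the constant $1$. This leaves finitely many possibilities.

Let $A=\exists zB$. Then $A_{\vec a}$ is the pointwise supremum of the functions
$B_{\vec a,d}$, for $d$ low, together with the function
\[
\vec b\mapsto\sup\{|B[\vec a,\vec b,d]|\mid d\mbox{ high}\}.
\]
By the induction hypothesis, each of these is small or belongs to a finite set
of large functions independent of $\vec a$. Their supremum is therefore small,
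or the constant $c$, or the maximum of a subset of that finite set. For
$\forall zB$, the corresponding infimum is small or the minimum of such a
subset. This proves the Claim.

Suppose now that some $D$-sentence has value $u$, and take a shortest one. It is
not atomic. It is not $B\circ C$, whose value is one of $|B|,|C|,1$. It is not
universal, since $u$ is not the infimum of a subset of $[0,u)\cup\{t,1\}$. So it
is $\exists zB[z]$, with $|B[d]|<u$ for all $d$. Choose $e$ with $f(e)=1$, and
then $c$ with $|B[e]|<c<u$. For high $d$, Lemma~\ref{local} gives
$|B[d]|=|B[e]|<c$. For low $d$, the Claim shows that $|B[d]|$ takes only
finitely many values in $[c,u)$. Hence $|\exists zB|<u$, a contradiction. \qed

\begin{lemma}\label{gap}
\begin{enumerate}
\item The same sentences in $P,T$ have value $1$ in $\M_u$ and $\M_t$.
\item Put $|Ra|=1$ if $f(a)<1$ and $|Ra|=0$ otherwise, and put $|S|=u$. Then
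$|\Gamma|=1$ in $\M_u$, and $|\Delta|=t$ in $\M_t$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $h$ be the continuous function that is the identity on $[0,u]$,
is constant on $[u,t]$, and increases linearly to $1$ on $[t,1]$. It is
injective on $[0,u)\cup\{t,1\}$, and $h\M_t=\M_u$. The first part follows from
Lemmas~\ref{unnamed} and~\ref{transfer}.

For the second part, each $a$ has either $|Pa|=1$ and $|Ra|=0$, or $|Pa|<u$.
Moreover $|\exists x(Rx\wedge Px)|=u$. So $|\Gamma|=1$ in $\M_u$. In $\M_t$, the
antecedent of $\Delta$ has value $1$, and its consequent has value
$\max(t,u)=t$. \qed

\section{Refuting interpolation}\label{srefuting}

\begin{theorem}\label{godel}
The implication $\Gamma\to\Delta$ is provable in \cd, but has no interpolant in
\go. Hence no logic between \cd\ and \go\ has interpolation.
\end{theorem}

{\bf Proof.} Provability is Lemma~\ref{implication}. Take any $u,t,f$ as in
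Definition~\ref{gapmodels}. By the second part of Lemma~\ref{gap}, an
interpolant would have value $1$ in $\M_u$ but not in $\M_t$. This contradicts
the first part. \qed

\medskip

A logic stronger than \go\ need not be valid in these models, and may have an
interpolant for $\Gamma\to\Delta$. We show that such a logic proves an induction
principle. This exposes it to the parity argument by which interpolation is
refuted in finite model theory \cite{EF}.

\begin{lemma}\label{chains}
A logic \bL\ that contains \go\ and is valid on all finite chains does not have
interpolation.
\end{lemma}

{\bf Proof.} Assume that it does, and let $\Theta(P,T)$ be an interpolant for
$\Gamma\to\Delta$ in \bL. Write $A\prec B$ for $(B\to A)\to B$. This has value
$1$ exactly when $|A|<|B|$ or $|B|=1$. With a two-place letter $N$, put
\begin{align*}
\Lambda={}&\forall x\forall y(\neg Nxy\vee(Nxy\wedge(Px\prec Py)))\\
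&\wedge\exists x\forall y\neg Nxy\wedge((\exists xPx)\prec T),\\
K(R)={}&\forall x(Rx\vee\neg Rx)\wedge
\forall x(Rx\leftrightarrow\forall y(Nxy\to\neg Ry)).
\end{align*}
We first show that \bL\ contains
\begin{equation}\label{unique}
\Lambda\wedge K(R)\wedge K(R')\to(T\vee\forall x(Rx\leftrightarrow R'x)).
\end{equation}
Use the abbreviations
\[
Bx=\neg(Rx\leftrightarrow R'x),\qquad P^*x=(Bx\to Px),\qquad
U=\exists x(Bx\wedge Px).
\]
By substitution, \bL\ contains the sentence
\[
H=(\Gamma(P^*,B,U)\to\Theta(P^*,U))\wedge(\Theta(P^*,T)\to\Delta(P^*,U,T)).
\]
It therefore suffices to show that $H$ implies (\ref{unique}) in \go. If not,
there is a real-valued model in which $H,\Lambda,K(R),K(R')$ have value $1$, but
the consequent of (\ref{unique}) does not. Then $t=|T|<1$. The letters $N,R,R'$
take only the values $0$ and $1$, so we treat them, and $B$, as ordinary
relations. The set $B$, on which $R$ and $R'$ differ, is non-empty.

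By $\Lambda$, we have $|\exists xPx|<t$, and $Nab$ implies $|Pa|<|Pb|$. By
$K(R)$ and $K(R')$, every element of $B$ has an $N$-successor in $B$. So the
supremum $u=|U|$ of the values $|Pa|$, $a\in B$, is not attained, and $0<u<t$.
Some individual has no $N$-successor, and so lies outside $B$. Thus the function
$f(a)=|P^*a|$, which is $|Pa|$ on $B$ and $1$ elsewhere, satisfies
Definition~\ref{gapmodels}. By Lemma~\ref{gap}, $|\Gamma(P^*,B,U)|=1$. Then
$|\Theta(P^*,U)|=1$ by $H$, so $|\Theta(P^*,T)|=1$ by Lemma~\ref{gap}, and so
$|\Delta(P^*,U,T)|=1$ by $H$. But Lemma~\ref{gap} says that this last value is
$t$. This contradiction shows that (\ref{unique}) is in \bL.

Consequently \bL\ contains $\Gamma'\to\Delta'$, where
\begin{align*}
\Gamma'&=\Lambda\wedge K(R)\wedge\exists x(\neg Px\wedge Rx),\\
\Delta'&=K(R')\to(T\vee\exists x(\neg Px\wedge R'x)).
\end{align*}
Let $\Theta'(N,P,T)$ be an interpolant. For each $n$, take the real-valued model
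with domain $\{0,\dots,n\}$ in which $N$ is the successor relation, both $R$ and
$R'$ are $\{i\mid n-i\mbox{ is even}\}$, and
\[
|Pi|=\frac{i}{n+2},\qquad|T|=\frac{n+1}{n+2}.
\]
This model has finitely many values, so the sentences in \bL\ have value $1$ in
it. So do $\Lambda$, $K(R)$ and $K(R')$. The formula $\neg Px$ singles out the
individual $0$. Hence $|\Gamma'|=1$ for even $n$, and $|\Delta'|<1$ for odd $n$.
It follows that $|\Theta'|=1$ exactly when $n$ is even.

Identify the value $i/(n+2)$ with the element $i$ of the linear order
$\{0,\dots,n+2\}$. The domain, the values of the atoms in $N,P,T$, and the truth
functions are first-order definable in this order, uniformly in $n$. Quantifiers
are evaluated by minima and maxima. So $|\Theta'|=1$ is expressed by a single
first-order sentence about the order. This is impossible, because a first-order
sentence has the same truth value in all sufficiently long finite linear orders
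\cite{EF}. \qed

\medskip

Lemmas~\ref{forks} and~\ref{chains} assume validity on certain finite frames.
The next lemma obtains this from interpolation itself, by means of Jankov's
device of writing down the diagram of a finite Heyting algebra.

\begin{lemma}\label{lifting}
Let \bL\ be an intermediate logic that contains \cd\ and has interpolation. If
$\pi(\bL)$ is valid on a finite partially ordered frame $F$, then so is \bL.
\end{lemma}

{\bf Proof.} Let $r$ be the base point of $F$, let $\mathrm{Up}(F)$ be the
Heyting algebra of its upward closed sets, and put $s=F\smallsetminus\{r\}$.
Take a propositional letter $p_U$ for each $U\in\mathrm{Up}(F)$. Let $\delta$ be
the conjunction of $\neg p_\emptyset$ and all the formulas
$p_{U\circ V}\leftrightarrow(p_U\circ p_V)$, for $\circ\in\{\wedge,\vee,\to\}$.
Giving $p_U$ the truth set $U$ refutes $\delta\to p_s$ on $F$. So
$\delta\to p_s$ is not in \bL.

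Suppose that a sentence $A\in\bL$ fails in a model $\M$ on $F$. Let $\kappa$ be
the conjunction of the sentences
\[
\forall\vec x(P_v\vec x\vee\neg P_v\vec x),\qquad
\forall\vec x(P_v\vec x\to P_{v'}\vec x),
\]
for $P$ in $A$ and $v\leq v'$ in $F$. Write $B^*$ for the result of substituting
$\bigvee_{v\in F}(P_v\vec x\wedge p_{\uparrow v})$ for each $P\vec x$ in $B$,
where ${\uparrow}v=\{v'\mid v\leq v'\}$.

Consider any model $\N$, with domain $D$, in which $\kappa\wedge\delta$ holds.
The letters $P_v$ have the same extension at all its states, so formulas in
these letters are evaluated classically. They describe a model $\N^\circ$ on $F$
with domain $D$. The map $e$ sending $U$ to the truth set of $p_U$ in $\N$ is a
homomorphism of Heyting algebras. It preserves arbitrary unions and
intersections, because $\mathrm{Up}(F)$ is finite. By induction, if a
$D$-sentence $B$ has truth set $U$ in $\N^\circ$, then $B^*$ has truth set
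$e(U)$ in $\N$. If $\neg A_r$ holds in $\N$, then the truth set of $A$ in
$\N^\circ$ is contained in $s$, and so $A^*\to p_s$ holds in $\N$.

By completeness, \cd\ proves that $A^*$ implies
\[
(\kappa\wedge\neg A_r)\to(\delta\to p_s).
\]
Since $A^*\in\bL$, this implication is in \bL. Its two sides share no letters,
so an interpolant is equivalent to $\top$ or to $\bot$. In the first case
$\delta\to p_s$ is in \bL, which we have excluded. In the second case
$\neg(\kappa\wedge\neg A_r)$ is in \bL, and hence classically valid. But $\M$,
viewed as a classical structure, satisfies $\kappa\wedge\neg A_r$. \qed

\section{The classification}\label{sclass}

For $i=0,1,2$, let $\bL_i$ be the set of formulas valid on $F_i$. Thus $\bL_0$
is classical logic and $\bL_1$ is three-valued G\"odel logic. The next lemma is
known (see Shimura \cite{Shimura} for the first part and \cite{Ono,BL} for the
second). We include a proof, as it is short.

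\begin{lemma}\label{three}
For $i=0,1,2$:
\begin{enumerate}
\item $\bL_i=\cd+\pi(\bL_i)$;
\item $\bL_i$ has interpolation.
\end{enumerate}
\end{lemma}

{\bf Proof.} {\it Part 1.} The inclusion from right to left is clear. In a
$\pi(\bL_i)$-model, the truth sets of $D$-sentences form an algebra in the
variety generated by $\mathrm{Up}(F_i)$. Its top element is join-irreducible, so
it is finitely subdirectly irreducible. By J\'onsson's lemma \cite{Jonsson}, it
is a homomorphic image of a subalgebra of $\mathrm{Up}(F_i)$. By inspection, it
is then isomorphic to some $\mathrm{Up}(F_j)$ with $j\leq i$, and so embeds in
$\mathrm{Up}(F_i)$. As the algebra is finite, the embedding respects the
quantifiers. It therefore yields a model on $F_i$ in which the same sentences
hold. This gives the other inclusion.

{\it Part 2.} For $i=0$ this is Craig's theorem. Let $i\in\{1,2\}$, and suppose
that $A\to B\in\bL_i$ has no interpolant. Treat the shared free variables as
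constants, and quantify the others, existentially in $A$ and universally in $B$.
Call a formula {\em common} if it uses only shared symbols. By classical
compactness, there is a model $\N$ on $F_i$ in which $B$ fails and all common
sentences implied by $A$ hold. By compactness again, there is a model $\M$ of
$A$ on $F_i$ in which every common sentence that fails in $\N$ also fails.

Some state of $\M$ forces exactly the common sentences that hold in $\N$.
Otherwise, choose for each state a common sentence witnessing the difference.
Let $C$ be the conjunction of the chosen sentences that hold in $\N$, and $C'$
the disjunction of the rest. Then $C\to C'$ holds in $\M$ and fails in $\N$,
which is impossible. If the state so found is maximal, we replace $\M$ by the
model in which every state is a copy of it. So we may assume that the same
common sentences hold in $\M$ and $\N$.

We claim that $\M$ and $\N$, viewed classically, satisfy the same equality-free
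sentences in the shared symbols, possibly after exchanging the maximal states of
$\N$. Let $T$ be the conjunction of the sentences
$\forall\vec x(P\vec x\vee\neg P\vec x)$ for shared $P$. If $T$ holds in both
models, then in each of them all states agree on the shared letters, and the
claim is immediate. Otherwise $T$ fails exactly at the base points. By
Lemma~\ref{negative}, $\M^\flat$ and $\N^\flat$ then agree on all sentences in
the symbols $[C]$ with $C$ common.

If $\forall\vec x(\neg P\vec x\vee\neg\neg P\vec x)$ holds for every shared $P$,
then the extension of $P$ at any maximal state is $[\neg\neg P\vec x]$, and the
claim follows. If not, there is a shared $Q$ such that, in each model,
$\neg Q\vec b\vee\neg\neg Q\vec b$ fails for some $\vec b$. For every such
$\vec b$, exactly one of the two maximal states forces $Q\vec b$. The extensions
of $P$ at these two states are then given by $[Q\vec y\to P\vec x]$ and
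$[\neg Q\vec y\to P\vec x]$, with $\vec y=\vec b$. Quantifying over $\vec b$, we
see that a sentence true in $\M$ is true in $\N$ under at least one of the two
numberings of its maximal states. Since sentences can be conjoined, one
numbering works for all of them. This proves the claim.

Let $\mu_A$ and $\mu_B$ state monotonicity for the letters of $A$ and $B$. Then
$\mu_A\wedge A_\bw$ classically implies $\mu_B\to B_\bw$. A classical
interpolant is true in $\M$, and false in $\N$ under either numbering. This
contradicts the claim. \qed

\begin{theorem}\label{main}
An intermediate predicate logic containing \cd\ has interpolation if and only if
it is one of $\bL_0$, $\bL_1$, $\bL_2$.
\end{theorem}

{\bf Proof.} These three logics have interpolation by Lemma~\ref{three}.
Conversely, let \bL\ be an intermediate logic that contains \cd\ and has
interpolation. An interpolant for a propositional implication contains only
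vacuous quantifiers, so $\pi(\bL)$ has interpolation. By Maksimova's theorem
\cite{Maksimova}, $\pi(\bL)$ is one of the following:
\begin{enumerate}
\item intuitionistic logic, or its extension by $p\vee(p\to(q\vee\neg q))$;
\item the extension of intuitionistic logic by $\neg p\vee\neg\neg p$;
\item \lc;
\item $\pi(\bL_0)$, $\pi(\bL_1)$ or $\pi(\bL_2)$.
\end{enumerate}
In the first case $\pi(\bL)$ is valid on all $F_n$, and in the second on all
$F_n^+$. By Lemma~\ref{lifting} the same is true of \bL, contrary to
Lemmas~\ref{implication} and~\ref{forks}. In the third case \bL\ contains \go,
and is valid on all finite chains by Lemma~\ref{lifting}, contrary to
Lemma~\ref{chains}. So $\pi(\bL)=\pi(\bL_i)$ for some $i\leq2$. Then
$\bL\subseteq\bL_i$ by Lemma~\ref{lifting}, and $\bL_i\subseteq\bL$ by
Lemma~\ref{three}. \qed

\begin{corollary}
Let $V$ be a closed subset of $[0,1]$ containing $0$ and $1$. The logic of the
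real-valued models with values in $V$ has interpolation if and only if $V$ has
at most three elements.
\end{corollary}

{\bf Proof.} This logic is intermediate and contains \cd. It is $\bL_0$ or
$\bL_1$ if $V$ has two or three elements. Otherwise it does not contain
$p\vee(p\to(q\vee\neg q))$, which belongs to each $\bL_i$. \qed

\section{Refuting definability}\label{sbeth}

A sentence $\Sigma(X)$ {\em implicitly defines} the letter $X$ in \bL\ if, for a
new letter $X'$, the logic contains
\[
\Sigma(X)\wedge\Sigma(X')\to\forall\vec x(X\vec x\leftrightarrow X'\vec x).
\]
It {\em explicitly defines} $X$ if \bL\ contains
$\Sigma\to\forall\vec x(X\vec x\leftrightarrow\theta[\vec x])$ for some formula
$\theta$ in the other letters of $\Sigma$. The {\em Beth property} says that the
first condition implies the second. Allowing a set of sentences in place of
$\Sigma$ gives the same property, since derivations are finite.

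In Section~\ref{scounter}, the predicate $R$ detects a gap among the truth
values that the shared language cannot detect. Here we have no hidden predicates
at our disposal, so $X$ must play the part of $R$ as well. We arrange the
individuals in a tree. The value of $X$ at a node records whether there is a
certain gap, and the values of $X$ at its children serve to locate that gap.
Reading $Cxy$ as ``$y$ is a child of $x$'', put
\begin{align*}
E[x]&=\forall y(Cxy\to(Xy\vee Py))\to\exists y(Cxy\wedge Xy\wedge Py),\\
\Sigma_1&=\forall x\forall y\bigl(\neg Cxy\vee(Xy\wedge Qy)\vee
((Xy\to Ty)\wedge(Qy\to Tx))\bigr),\\
\Sigma_2&=\forall x(Xx\leftrightarrow(Tx\vee E[x])).
\end{align*}
In this section $P,Q,T,X$ are all one-place letters.

\begin{lemma}\label{implicit}
The sentence $\Sigma_1\wedge\Sigma_2$ implicitly defines $X$ in \cd.
\end{lemma}

{\bf Proof.} Let a state $v$ force this sentence for both $X$ and $X'$. It is
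enough to show that $v\Vdash Xa\Leftrightarrow v\Vdash X'a$ for every $a$. If
$v\Vdash Ta$, both sides are true by $\Sigma_2$. So assume $v\not\Vdash Ta$, and
consider any $b$ with $v\not\Vdash\neg Cab$.

If $v\Vdash Qb$, then $v$ does not force the third disjunct of $\Sigma_1$, so it
forces both $Xb$ and $X'b$. If $v\not\Vdash Qb$, then $v$ forces the third
disjunct for both letters. Together with $\Sigma_2$, this shows that $v$ forces
$Xb\leftrightarrow Tb$ and $X'b\leftrightarrow Tb$. Thus, for every $b$, the
state $v$ forces $\neg Cab$ or $Xb\leftrightarrow X'b$. Replacing $X$ by $X'$
therefore does not affect whether $v$ forces $E[a]$, and $\Sigma_2$ completes
the proof. \qed

\begin{definition}\label{tree}
Let $D$ be the set of finite sequences of rationals. Write $\varepsilon$ for the
empty sequence, and $aq$ for $a$ extended by the rational $q$. Put
$t_n=2^{-n-1}$. For each $n\geq1$, choose an isomorphism $p_n$ from
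$\mathbb{Q}^n$, ordered lexicographically, onto $\mathbb{Q}\cap(t_n,t_{n-1})$.
The real-valued model $\M$ for $C,P,Q,T$ has domain $D$ and the following
values, where $a$ has length $n$:
\begin{enumerate}
\item $|Cab|=1$ if $b$ has the form $aq$, and $|Cab|=0$ otherwise;
\item $|Ta|=t_n$ and $|P(aq)|=p_{n+1}(aq)$;
\item $|Q(aq)|=1$ if $q<\sqrt2$, and $|Q(aq)|=t_n$ if $q>\sqrt2$;
\item $|P\varepsilon|=|Q\varepsilon|=1$.
\end{enumerate}
\end{definition}

The isomorphisms exist because the orders are countable and dense, without
endpoints. For $a$ of length $n$, the sequences $aq$ form a convex subset of
$\mathbb{Q}^{n+1}$, so we may define
\[
\gamma_a=\sup_{q<\sqrt2}p_{n+1}(aq)=\inf_{q>\sqrt2}p_{n+1}(aq).
\]
Neither bound is attained, $t_{n+1}<\gamma_a<t_n$, and the numbers $\gamma_a$
are pairwise distinct.

\begin{lemma}\label{cuts}
No $D$-sentence has a value of the form $\gamma_a$ in $\M$.
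\end{lemma}

{\bf Proof.} Suppose that $|A[\vec d]|=\gamma_a$, where $a$ has length $n$.
Choose an order automorphism $\rho$ of $\mathbb{Q}$ that fixes the finitely many
rationals occurring in $\vec d$, and satisfies $q_0<\sqrt2<\rho(q_0)$ for some
$q_0$. Let $\sigma$ be the permutation of $D$ that applies $\rho$ to entry $n+1$
of each proper extension of $a$, and changes nothing else. It fixes $\vec d$ and
preserves length, the child relation, and the lexicographic orders. Hence there
is an order automorphism $g$ of $[0,1]$ that fixes every $t_k$ and satisfies
$g(p_k(b))=p_k(\sigma b)$ for all $k\geq1$ and $b\in\mathbb{Q}^k$.

For atomic $B$ we have $g(|B[\vec b]|)=|B[\sigma\vec b]|$, except possibly for
the atoms $Q(aq)$, where both sides are at least $t_n$. Apply
Lemma~\ref{transfer} to $g$, and Lemma~\ref{local} to $g\M$ and $\M$, with
$c=t_n$ and $Z$ the graph of $\sigma$. We obtain
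$\min(g(\gamma_a),t_n)=\min(\gamma_a,t_n)$, and so $g(\gamma_a)=\gamma_a$. But
\[
g(\gamma_a)>g(p_{n+1}(aq_0))=p_{n+1}(a\rho(q_0))>\gamma_a,
\]
a contradiction. \qed

\begin{theorem}\label{bethfails}
No logic between \cd\ and \go\ has the Beth property. In particular, neither
\cd\ nor \go\ has it.
\end{theorem}

{\bf Proof.} By Lemma~\ref{implicit}, it suffices to show that
$\Sigma_1\wedge\Sigma_2$ does not explicitly define $X$ in \go. Put
\[
I_1=\{aq\mid a\in D,\ q>\sqrt2\},\qquad I_2=I_1\cup\{\varepsilon\}.
\]
For $j=1,2$, choose a strictly increasing $h_j\colon[0,1]\to[0,1]$, fixing $0$
and $1$, whose discontinuities are exactly the countably many points $\gamma_a$
with $a\in I_j$. (Add summable jumps to the identity and rescale.) Expand
$h_j\M$ to a model $\M_j$ by putting $|Xa|=|Ta|$ for $a\in I_j$, and $|Xa|=1$
otherwise.

We check that $\Sigma_1$ and $\Sigma_2$ have value $1$ in $\M_j$. Let $a$ have
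length $n$, and let $b=aq$. If $q<\sqrt2$, then $|Xb|=|Qb|=1$. If $q>\sqrt2$,
then $|Xb|=|Tb|$ and $|Qb|=|Ta|$. This verifies $\Sigma_1$. In the second case,
$|Xb|=h_j(t_{n+1})$ lies below the value of $P$ at every child of $a$. So the
antecedent and the consequent of $E[a]$ have the values
\[
\inf_{q>\sqrt2}h_j(p_{n+1}(aq))\qquad\mbox{and}\qquad
\sup_{q<\sqrt2}h_j(p_{n+1}(aq)).
\]
These are the right and left limits of $h_j$ at $\gamma_a$. If $a\notin I_j$,
they coincide, and $|E[a]|=1$. If $a\in I_j$, then $|E[a]|$ is the left limit,
which is less than $h_j(t_n)=|Ta|$. In both cases $|Ta\vee E[a]|=|Xa|$, which
verifies $\Sigma_2$.

Now $X\varepsilon$ has value $1$ in $\M_1$ but not in $\M_2$. By
Lemmas~\ref{cuts} and~\ref{transfer}, however, a $D$-sentence
$\theta[\varepsilon]$ in $C,P,Q,T$ has value $1$ in $\M_j$ exactly when it has
value $1$ in $\M$. So no such $\theta$ defines $X$. \qed

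\section{Logics of finite depth}\label{sdepth}

For propositional letters $p_1,p_2,\dots$, put $\bd_0=\bot$ and
$\bd_{k+1}=p_{k+1}\vee(p_{k+1}\to\bd_k)$. A propositional logic has {\em finite
depth} if it contains some $\bd_k$. The next proof works with arbitrary
\bJ-models, so it does not require $\cd+\bJ$ to be complete for a class of
frames.

\begin{lemma}\label{depth}
If \bJ\ contains $\bd_k$, then $\cd+\bJ$ has the Beth property.
\end{lemma}

{\bf Proof.} We use induction on $k$, for all \bJ\ at once. For $k=0$ the logic
is inconsistent, and there is nothing to prove. Let \bJ\ contain $\bd_{k+1}$,
and let $\Sigma(X)$ implicitly define $X$ in $\cd+\bJ$. Let $\bJ'$ be the
extension of \bJ\ by $\bd_k$. The induction hypothesis gives an explicit
definition $\theta[\vec x]$ of $X$ in $\cd+\bJ'$. Put $T=\Sigma(\theta)$, a
sentence not containing $X$. In every \bJ-model of $\Sigma$, the sentence
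\begin{equation}\label{kreisel}
T\leftrightarrow\forall\vec x(X\vec x\leftrightarrow\theta[\vec x])
\end{equation}
holds: from left to right by implicit definability, and from right to left by
replacement of equivalents. So $\theta$ is correct wherever $T$ is forced. Call
a \bJ-model of $\Sigma$ {\em critical} if $T$ does not hold in it.

{\it Step 1. In a critical model, every state $v$ not forcing $T$ forces the
same $D$-sentences as $\bw$.} By (\ref{kreisel}), the submodel generated by $v$
is not a $\bJ'$-model. So $v$ fails to force some instance $\beta$ of $\bd_k$.
If $v\Vdash A$, then $\bw\not\Vdash A\to\beta$, and so $\bw\Vdash A$ by
$\bd_{k+1}$. The converse is persistence.

{\it Step 2. A classical implicit definition.} From now on we use the symbols
$[B]$ only for formulas $B$ in the letters of $\Sigma$ other than $X$. For a
formula $A$ in the letters of $\Sigma$ and $X'$, let $A^\theta$ result from
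substituting $\theta$ for both $X$ and $X'$. Define a classical formula
$A^\flat$ as follows, suppressing the arguments of the symbols $[B]$. Atoms
containing $X$ or $X'$, and $\bot$, are unchanged. Any other atom $B$ becomes
$[B]$. The translation commutes with $\wedge,\vee,\forall,\exists$, and
\[
(A\to B)^\flat=(A^\flat\to B^\flat)\wedge[T\to(A\to B)^\theta].
\]

Let $\M$ be critical, let $X_0$ be the extension of $X$ at $\bw$, and let $Y$ be
any subset of the relation $[T\to\theta]$ of $\M^\flat$. Expand $\M$ to $\M^Y$
by letting $X'$ agree with $X$ at the states forcing $T$, and giving it the
extension $Y$ at the others. This is monotone, by (\ref{kreisel}) and the choice
of $Y$. For every $D$-sentence $A$, we have:
\begin{enumerate}
\item[(a)] a state forcing $T$ forces $A$ in $\M^Y$ if and only if it forces
$A^\theta$ in $\M$;
\item[(b)] a state not forcing $T$ forces $A$ in $\M^Y$ if and only if
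$(\M^\flat,X_0,Y)\models A^\flat$.
\end{enumerate}
Part (a) follows from (\ref{kreisel}). Part (b) follows by induction, with
Step~1 giving the atomic case. For $v\Vdash A\to B$, the states above $v$ that
do not force $T$, which include $v$, impose the condition $A^\flat\to B^\flat$.
By (a), the others impose the condition $v\Vdash T\to(A\to B)^\theta$, and by
Step~1 this may be evaluated at $\bw$.

By (a) and (b), the truth set of $A$ in $\M^Y$ is either the set of all states,
or the truth set of $T\wedge A^\theta$ in $\M$. The expansion thus creates no
new truth sets, and so $\M^Y$ is a \bJ-model. Put
\[
\tau(X)=\Sigma^\flat\wedge\forall\vec x(X\vec x\to[T\to\theta]\vec x).
\]
By (\ref{kreisel}) and (b), $X_0$ satisfies $\tau$ in $\M^\flat$. If $Y$
satisfies $\tau$, then $\Sigma(X)\wedge\Sigma(X')$ holds in the \bJ-model
$\M^Y$, and so $Y=X_0$. Hence $X_0$ is the only solution of $\tau$ in
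$\M^\flat$.

{\it Step 3. A classical explicit definition.} Take auxiliary classical symbols
for a quasi-order, a base point, and the atomic forcing relations. Let $\Phi$ be
the theory which says that the universe, serving both as the set of states and
as the domain, carries a critical model, and that each $[B]$ has its intended
meaning. This is an equality-free first-order theory, since the forcing clauses
are of that kind. By Step~2, $\Phi$ entails
\begin{equation}\label{classical}
\tau(X)\wedge\tau(X')\to\forall\vec x(X\vec x\leftrightarrow X'\vec x).
\end{equation}
The only symbols shared by $\Phi$ and (\ref{classical}) are of the form $[B]$.
By compactness and Craig's theorem, some sentence $\eta$ in these symbols
follows from $\Phi$ and entails (\ref{classical}).

This $\eta$ is true in $\M^\flat$ for every critical $\M$. Indeed, we may
replace both $W$ and $D$ by $W\times D$, pulling the model back along the two
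projections. This merely duplicates states and individuals, so it gives a model
of $\Phi$ without changing the equality-free theory of $\M^\flat$. Beth's
theorem, applied to $\eta\wedge\tau(X)$, now gives one formula $\chi[\vec x]$ in
the symbols $[B]$ that defines $X_0$ in $\M^\flat$ for all critical $\M$.

{\it Step 4. Translating back.} Put $\theta'=(T\to\theta)\wedge\chi^T$, and
consider any \bJ-model of $\Sigma$. If $T$ holds in it, then
Lemma~\ref{negative} and (\ref{kreisel}) show that $\theta'[\vec a]$ holds
exactly when $X\vec a$ does. If it is critical, then by Steps~1 and~3 and
Lemma~\ref{negative}, $\chi^T[\vec a]$ holds exactly when $X\vec a$ does. As
$X\vec a$ implies $T\to\theta[\vec a]$, the same is true of $\theta'[\vec a]$.
This reasoning applies to the submodel generated by any state. Hence
$\Sigma\to\forall\vec x(X\vec x\leftrightarrow\theta')$ holds in all \bJ-models,
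and so belongs to $\cd+\bJ$. \qed

\begin{theorem}\label{bethmain}
For an intermediate propositional logic \bJ, the logic $\cd+\bJ$ has the Beth
property if and only if \bJ\ has finite depth.
\end{theorem}

{\bf Proof.} One direction is Lemma~\ref{depth}. For the other, we recall the
standard argument that a logic \bJ\ of infinite depth is contained in \lc. For
each $k$, some Heyting algebra validating \bJ\ refutes $\bd_k$. Let $b_j$ be the
value of $\bd_j$ under the refuting valuation. Then $b_j\leq b_{j+1}$ and
$(b_{j+1}\to b_j)=b_j$ for $j<k$. Since $b_k<1$, it follows that
$0=b_0<\dots<b_k<1$, and that these elements form a subalgebra. So \bJ\ is valid
on all finite chains. Thus $\cd+\bJ$ lies between \cd\ and \go, and
Theorem~\ref{bethfails} applies. \qed

\end{document}
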